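\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bP{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\D{\partial}
\newcommand\tm{{\tilde m}}
\newcommand\cV{\mathcal{V}}

\begin{document}

\title[Supremum estimates without iteration]{Supremum estimates for degenerate, quasilinear SPDE without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L_\infty$-estimates of Dareiotis and Gess for degenerate, quasilinear stochastic partial differential equations. Moser's iteration is replaced by It\^o's formula for a convex function with a pole, followed by a first exit argument. The smoothing estimate obtained in this way does not depend on the initial condition.
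\end{abstract}
\maketitle

\section{Introduction}
This article concerns the equation
\begin{equation}\label{eq:main}
\begin{aligned}
du&=\big[\D_i\big(a^{ij}_t(x,u)\D_ju+F^i_t(x,u)\big)+F_t(x,u)\big]\,dt\\
&\quad+\big[\D_i\big(g^{ik}_t(x,u)\big)+G^k_t(x,u)\big]\,d\beta^k_t,\qquad u_0=\xi,
\end{aligned}
\end{equation}
on $Q_T:=[0,T]\times Q$, where $Q\subset\bR^d$ is bounded and open, $u$ vanishes on $\D Q$, and the $\beta^k$ are independent Wiener processes. The matrix $a_t(x,r)$ is bounded below by $c|r|^{\tm}$ with $c,\tm>0$. The other coefficients grow at most linearly in $r$, with free terms dominated by a function $V^1$ in the drift and by a function $V^2$ in the noise.

Dareiotis and Gess \cite{DG} showed that solutions starting in $L_\infty$ stay bounded, and that solutions starting in $L_2$ become bounded at once, with estimates that do not involve a uniform ellipticity constant. We reprove their result in the following form. The hypotheses are Assumptions \ref{as:growth} and \ref{as:ell} below, which are implied by those of \cite{DG}.

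\begin{theorem*}[see Theorem \ref{thm:main}]
Let $\alpha>0$ and $\mu\in((d+2)/2,\infty]$, and set $\cV=\|V^1\|_{L_\mu(Q_T)}+\|V^2\|_{L_{2\mu}(Q_T)}$. Every solution of \eqref{eq:main} satisfies
\begin{align*}
\E\|u\|^\alpha_{L_\infty(Q_T)}&\le N\,\E\big(1+\|\xi\|_{L_\infty(Q)}^\alpha+\cV^\alpha\big),\\
\E\|u\|^\alpha_{L_\infty((\rho,T)\times Q)}&\le N\big(\rho^{-\alpha/\tm}+\E\cV^\alpha\big),\qquad\rho\in(0,T),
\end{align*}
where $N$ depends only on $\alpha,\tm,T,c,K,d,\mu$ and $|Q|$.
\end{theorem*}

The first inequality is \cite[Theorem 2.7]{DG}. The second implies \cite[Theorem 2.10]{DG}, whose right hand side is $N\rho^{-\tilde\theta}\E(1+\|\xi\|_{L_2}^\alpha+\cV^\alpha)$ for some $\tilde\theta>0$.

The idea is to fix a large level $\ell$ and a large exponent $q$, and to follow the real-valued process
$$
Y_t=\int_Q\bigg(\frac{(|u_t|-\ell)_+}{(2\ell-|u_t|)_+}\bigg)^q\,dx .
$$
While $Y$ is finite we have $|u|\le2\ell$. The integrand lives on the set $\{|u|>\ell\}$, where the diffusion is at least $c\ell^{\tm}$. Since $q$ is large, differentiating the integrand twice in $u$ costs only a small power of it. Therefore, as long as $Y\le1$, the Gagliardo--Nirenberg inequality lets the diffusion absorb the rest of the drift of $Y$, up to a small error. So $Y$ can reach $1$ only through an exponentially unlikely excursion of its martingale part. The smoothing estimate is the same computation with a level that comes down from infinity.

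The argument has no recursion over exponents, levels or time intervals. It needs no preliminary $L_p$-estimate, not even for $p=2$, and it uses neither It\^o's formula for $L_p$-norms nor the inequalities of Burkholder--Davis--Gundy and Lenglart. All moments come from one tail bound.

The tail bound also shortens the application to stochastic porous medium equations such as
\begin{equation}\label{eq:pme-intro}
du=\big[\Delta(|u|^{m-1}u)+f\big]\,dt+\sigma\D_iu\circ d\tilde\beta^i_t+(\nu^ku+g^k)\,dw^k_t,\qquad m>1,
\end{equation}
with initial conditions in $H^{-1}$. One approximation suffices, and it is compared with the solution directly.

\begin{theorem*}[see Theorem \ref{thm:pme}]
Both estimates above hold for the solution of \eqref{eq:pme-intro}, with $\tm=m-1$, $V^1=|f|$ and $V^2=|g|_{l_2}$.
\end{theorem*}

This contains \cite[Theorems 3.7 and 3.8]{DG}.\footnote{The introduction of \cite{DG} prints the first of these with $\|\xi\|_{L_2}$ in place of $\|\xi\|_{L_\infty}$. We follow the statement of Theorem 3.7 there; a bound up to $t=0$ requires a bounded initial condition.}

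We comment briefly on earlier work. The proofs known to us of such estimates for SPDE with rough coefficients are iterative. Moser's scheme is used in \cite{DMS,DGe1,DG}, and De Giorgi's in \cite{HWW,DGe2}. Proving a tail bound by an exponential martingale inequality and then integrating it is the strategy of Hsu, Wang and Wang \cite{HWW}, who apply the inequality at each step of their iteration. Test functions with a pole are classical for deterministic equations. One appears, in combination with Moser's estimate, in the proof of \cite[Theorem 8.16]{GT}, and singular entropies confine the range of solutions of the thin film equation in \cite{BF}. For stochastic porous medium equations, bounds independent of the initial condition were obtained pathwise for linear multiplicative noise in \cite{G}, and in $L_{m+1}$ for nonlinear noise in \cite{DGT}. From \cite{DG} we take the setting and three computations, which are carried out below: the integration by parts for $F^i$, the $H^{-1}$-estimate of the first order drift, and the Galerkin estimate for Lipschitz nonlinearities.

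\subsection{Notation}
We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\bP)$ satisfying the usual conditions, and $\mathcal P$ is the predictable $\sigma$-field on $\Omega_T:=\Omega\times[0,T]$. Repeated indices are summed, and the arguments $(t,x)$ are often omitted. We write $L_p=L_p(Q)$, and $p'$ is the exponent conjugate to $p$. The space $H^1_0=H^1_0(Q)$ carries the norm $\|\nabla\cdot\|_{L_2}$, and $H^{-1}$ is its dual. By $\Pi_j$ we denote the projection onto the first $j$ eigenfunctions of the Dirichlet Laplacian. In each of $H^1_0$, $L_2$ and $H^{-1}$ it is orthogonal and converges strongly to the identity. Finally, $\mathbb L_2$ consists of the continuous, adapted, $L_2$-valued processes that lie in $L_2(\Omega_T,\mathcal P;H^1_0)$.

Section \ref{sec:quasi} contains the proof of the main theorem, and Section \ref{sec:pme} treats the porous medium equation. The appendix records two consequences of the chain rule.

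\section{Quasilinear SPDE}\label{sec:quasi}

\begin{assumption}\label{as:growth}
\leavevmode
\begin{enumerate}[(i)]
\item The real-valued functions $a^{ij},F^i,F$ and the $l_2$-valued functions $g^i,G$ on $\Omega_T\times Q\times\bR$ are $\mathcal P\otimes\mathcal B(Q)\otimes\mathcal B(\bR)$-measurable. For each $(\omega,t)$, $F^i_t$ and $g^i_t$ are of class $C^1$ on $\bar Q\times\bR$.
\item There are a constant $K$ and predictable $L_2$-valued processes $V^1,V^2$, belonging to $L_2(Q_T)$ almost surely, such that
\begin{align*}
|F_t(x,r)|+|F^i_t(x,r)|+|\D_iF^i_t(x,r)|&\le V^1_t(x)+K|r|,\\
|G_t(x,r)|_{l_2}+|g^i_t(x,r)|_{l_2}+|\D_ig^i_t(x,r)|_{l_2}&\le V^2_t(x)+K|r|,\\
|\D_rg^i_t(x,r)|_{l_2}&\le K.
\end{align*}
\item $\xi$ is $\mathcal F_0$-measurable with values in $L_2$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:ell}
There are $c,\tm>0$ such that $a^{ij}_t(x,r)\zeta^i\zeta^j\ge c|r|^{\tm}|\zeta|^2$ for all $(\omega,t,x,r)$ and all $\zeta\in\bR^d$.
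\end{assumption}

\begin{remark}
In \cite{DG} the matrix $a^{ij}-\frac12\D_rg^{ik}\D_rg^{jk}$ is bounded below by $c|r|^{\tm}+\theta$ with $\theta>0$, which implies Assumption \ref{as:ell}. We do not need the boundedness of $V^1,V^2$, the further derivatives of $g$ and $G$, or the restriction $\mu\ge2$ imposed there.
\end{remark}

\begin{definition}\label{def:sol}
A solution of \eqref{eq:main} is a process $u\in\mathbb L_2$ such that $a^{ij}(u)\D_ju\in L_2(Q_T)$ almost surely for each $i$, and such that for every $\phi\in H^1_0$, almost surely, for all $t\le T$,
\begin{align*}
(u_t,\phi)_{L_2}=(\xi,\phi)_{L_2}&+\int_0^t\big[(F(u),\phi)_{L_2}-(a^{ij}(u)\D_ju+F^i(u),\D_i\phi)_{L_2}\big]\,ds\\
&+\int_0^t\big[(G^k(u),\phi)_{L_2}-(g^{ik}(u),\D_i\phi)_{L_2}\big]\,d\beta^k_s.
\end{align*}
\end{definition}

We begin with the standard It\^o formula for integrands with bounded second derivative (see \cite[Theorem 3.1 and Section 4]{Kr}).

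\begin{lemma}\label{lem:ito}
Let $v\in\mathbb L_2$ satisfy $dv=v^*dt+h^kd\beta^k$ in $H^{-1}$, where $v^*$ and $h$ are predictable and, almost surely, $v^*\in L_2(0,T;H^{-1})$ and $h\in L_2(Q_T;l_2)$. Let $\varphi\in C^2(\bR)$, with $\varphi''$ bounded and $\varphi(0)=\varphi'(0)=0$. Then
$$
d\int_Q\varphi(v)\,dx=\Big[v^*(\varphi'(v))+\frac12\int_Q\varphi''(v)|h|_{l_2}^2\,dx\Big]dt+(\varphi'(v),h^k)_{L_2}\,d\beta^k .
$$
\end{lemma}

\begin{proof}
For $\Pi_jv$ this is the finite-dimensional It\^o formula. The map $w\mapsto\varphi'(w)$ is continuous and of linear growth on both $L_2$ and $H^1_0$, so we may let $j\to\infty$ by dominated convergence.
\end{proof}

For the next two lemmas we fix a finite $\mu>(d+2)/2$. This means that
$$
1<\mu'<\gamma:=1+2/d .
$$
The first lemma constructs the test function. We cut off its pole so that Lemma \ref{lem:ito} applies.

\begin{lemma}\label{lem:test}
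There are even, convex functions $\varphi_n\in C^2(\bR)$, each vanishing on $[-1,1]$ and having a bounded second derivative, such that $\varphi_n(2)\to\infty$ and each $\varphi=\varphi_n$ has the following properties.
\begin{enumerate}[(i)]
\item $|\varphi'(r)|\le|r|\varphi''(r)$ and $\varphi'(r)^2\le2\varphi(r)\varphi''(r)$ for all $r\in\bR$.
\item If $v\in H^1_0$ and $\int_Q\varphi(v)\,dx\le1$, then
$$
\int_Q\big(v^2\varphi''(v)\big)^{\mu'}dx\le N\int_Q\varphi''(v)|\nabla v|^2\,dx,
$$
where $N$ depends only on $d$, $\mu$ and $|Q|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $q>2$ so large that $q\le(q-2)\mu'$ and $(q+2)\mu'\le q\gamma$. On $[1,2)$ set $z(r)=(r-1)/(2-r)$ and $B=z^q$. Since $z'=(1+z)^2$,
$$
B''=q(q-1)z^{q-2}(1+z)^4+2qz^{q-1}(1+z)^3 .
$$
Thus $B''$ is increasing, and $B,B',B''$ vanish at $1$. Moreover, $B''$ is a linear combination of powers $z^p$ with $|p-q|\le2$, and for such $p$ we have $z^{p\mu'}\le z^q+z^{q\gamma}$. Hence
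\begin{equation}\label{eq:B}
(B'')^{\mu'}\le N(B+B^\gamma).
\end{equation}
Let $r_n=2-2^{-n}$. Let $\varphi=\varphi_n$ be the even function which equals $0$ on $[0,1]$, equals $B$ on $[1,r_n]$, and on $[r_n,\infty)$ equals the second order Taylor polynomial of $B$ at $r_n$. Then $\varphi_n(2)\ge B(r_n)\to\infty$. Since $\varphi''$ is non-decreasing on $[0,\infty)$, (i) follows from $\varphi'(r)=\int_0^r\varphi''$ and $\varphi'(r)^2=2\int_0^r\varphi'\varphi''$.

Next, with $N$ independent of $n$,
\begin{equation}\label{eq:pointwise}
\big(r^2\varphi''(r)\big)^{\mu'}\le N\big(\varphi(r)+\varphi(r)^\gamma\big),\qquad r\in\bR.
\end{equation}
For $|r|\le4$ this follows from \eqref{eq:B}, because beyond $r_n$ the function $\varphi''$ is constant while $\varphi$ increases. For $|r|\ge4$ it follows from $\varphi(r)\ge\frac12(|r|-2)^2\varphi''(r)\ge\frac18r^2\varphi''(r)$ and $1<\mu'<\gamma$.

The function $\sqrt\varphi$ is of class $C^1$, and by (i) the square of its derivative is at most $\varphi''/2$. So for $v$ as in (ii), $w=\sqrt{\varphi(v)}$ belongs to $H^1_0$, with $\|w\|_{L_2}\le1$ and $|\nabla w|^2\le\varphi''(v)|\nabla v|^2$. The inequalities of Poincar\'e and Gagliardo--Nirenberg give
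$$
\int_Q(w^2+w^{2\gamma})\,dx\le N(d,|Q|)\big(1+\|w\|_{L_2}^{4/d}\big)\|\nabla w\|_{L_2}^2 .
$$
Together with \eqref{eq:pointwise}, this proves (ii).
\end{proof}

The two estimates of the main theorem correspond to two choices of a time weight $\psi$ and a threshold $\ell_0$:
\begin{equation}\label{eq:psi}
\psi_t=1,\quad\ell_0=1,\qquad\text{or}\qquad\psi_t=\big(1\wedge(t/\rho)\big)^\kappa,\quad\ell_0=1\vee\rho^{-1/\tm}.
\end{equation}
Here $\rho\in(0,T)$ and $\kappa=1+\mu'/\tm$. In both cases $\psi$ is Lipschitz continuous and non-decreasing, and
\begin{equation}\label{eq:psi-int}
\int_0^T\psi^{\tm(\mu-1)}(\psi'/\psi)^\mu\,dt\le\kappa^\mu\ell_0^{\tm(\mu-1)} .
\end{equation}
Indeed, in the second case the integrand vanishes for $t>\rho$, and for $t<\rho$ it is at most $(t/\rho)^\mu(\kappa/t)^\mu=(\kappa/\rho)^\mu$. We set
$$
\cV=\|V^1\|_{L_\mu(Q_T)}+\|V^2\|_{L_{2\mu}(Q_T)},\qquad X=\|\psi_0\xi\|_{L_\infty}+\cV .
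$$
For the second weight $\psi_0=0$, so $X=\cV$.

The next lemma is the tail bound. Under Assumption \ref{as:ell} its hypothesis \eqref{eq:ell} holds with $A=\Omega$. Other events $A$ occur only in Section \ref{sec:pme}.

\begin{lemma}\label{lem:tail}
Let Assumption \ref{as:growth} hold, let $u$ solve \eqref{eq:main}, let $c,\tm>0$, and let $\psi,\ell_0$ be as in \eqref{eq:psi}. There is $N_0\ge1$, depending only on $\tm,T,c,K,d,\mu$ and $|Q|$, with the following property. If $\ell\ge N_0\ell_0$ and $A\in\mathcal F$ is an event on which
\begin{equation}\label{eq:ell}
a^{ij}(u)\D_iu\D_ju\ge c(\ell/\psi)^{\tm}|\nabla u|^2\quad\text{a.e.\ on }\{(t,x):\psi_t|u_t(x)|>\ell\},
\end{equation}
then
\begin{equation}\label{eq:tail}
\bP\Big(A\cap\Big\{\sup_{t\le T}\|\psi_tu_t\|_{L_\infty}>2\ell\Big\}\Big)\le\bP(X>\ell)+\exp(-\ell^{\tm/3}).
\end{equation}
\end{lemma}

\begin{proof}
Constants $N$ in this proof depend only on the parameters listed for $N_0$. Fix $\varphi=\varphi_n$ from Lemma \ref{lem:test}, and set
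\begin{gather*}
v=\frac\psi\ell u,\qquad Y_t=\int_Q\varphi(v_t)\,dx,\qquad D_t=\int_Q\varphi''(v_t)|\nabla v_t|^2\,dx,\\
\lambda=\ell^{\tm/3}\ge1,\qquad\Lambda_t=(\ell/\psi_t)^{\tm}\ge\lambda^3,\qquad W=1+\frac{V^1}\ell+\Big(\frac{V^2}\ell\Big)^2 .
\end{gather*}
By Lemma \ref{lem:chain}(i), $v$ satisfies
$$
dv=\Big[\D_i\Big(a^{ij}(u)\D_jv+\frac\psi\ell F^i(u)\Big)+\frac\psi\ell F(u)+\frac{\psi'}\ell u\Big]dt+h^kd\beta^k,
$$
where $h=\D_rg^i(u)\D_iv+\frac\psi\ell\big((\D_ig^i)(u)+G(u)\big)$. Let
$$
M_t=\int_0^t(\varphi'(v),h^k)_{L_2}\,d\beta^k_s,\qquad Z_t=M_t-\lambda\langle M\rangle_t .
$$
Lemma \ref{lem:ito} gives $Y_t=Y_0+\int_0^tI_s\,ds+Z_t$, with
\begin{equation}\label{eq:I}
\begin{aligned}
I={}&-\int_Q\varphi''(v)a^{ij}(u)\D_iv\D_jv\,dx\\
&+\frac\psi\ell\int_Q\big[F(u)\varphi'(v)-F^i(u)\D_i(\varphi'(v))\big]dx+\frac{\psi'}\psi\int_Qv\varphi'(v)\,dx\\
&+\frac12\int_Q\varphi''(v)|h|_{l_2}^2\,dx+\lambda\Big|\int_Q\varphi'(v)h\,dx\Big|_{l_2}^2 .
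\end{aligned}
\end{equation}

\emph{Step 1: The drift.} We estimate $I_t$ on $A$, for almost all $t$ such that $Y_t\le1$. All integrands in \eqref{eq:I} vanish unless $|v|>1$. By \eqref{eq:ell}, the first line is at most $-c\Lambda D$. By Lemma \ref{lem:chain}(ii) with $\eta(r)=\varphi'(\psi r/\ell)$, and by Lemma \ref{lem:test}(i), the second line is at most
$$
\int_Q\Big(\frac{2V^1}\ell+2K|v|+\frac{\psi'}\psi|v|\Big)|\varphi'(v)|\,dx\le N\int_Q\Big(W+\frac{\psi'}\psi\Big)v^2\varphi''(v)\,dx .
$$
Where $|v|>1$ we have $|h|_{l_2}^2\le N(|\nabla v|^2+Wv^2)$. So by Lemma \ref{lem:test}(i) and the Cauchy--Schwarz inequality, the third line is at most
$$
\Big(\frac12+2\lambda Y\Big)\int_Q\varphi''(v)|h|_{l_2}^2\,dx\le N\lambda D+N\lambda\int_QWv^2\varphi''(v)\,dx .
$$
We add these bounds and apply H\"older's inequality, Lemma \ref{lem:test}(ii) and Young's inequality:
\begin{align*}
I&\le(N\lambda-c\Lambda)D+N\|\lambda W+\psi'/\psi\|_{L_\mu}D^{1/\mu'}\\
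&\le\Big(N\lambda-\frac c2\Lambda\Big)D+N\Lambda^{1-\mu}\|\lambda W+\psi'/\psi\|_{L_\mu}^\mu .
\end{align*}
Since $\Lambda\ge\lambda^3$, the coefficient of $D$ is negative if $N_0$ is large. Then
$$
I\le J:=N\lambda^{3-2\mu}\|W\|_{L_\mu}^\mu+N(\psi/\ell)^{\tm(\mu-1)}(\psi'/\psi)^\mu .
$$

\emph{Step 2: The first exit.} On $\{X\le\ell\}$ we have $Y_0=0$ and $\|W\|_{L_\mu(Q_T)}\le N$. Since $\mu>3/2$, by \eqref{eq:psi-int} we can choose $N_0$ so large that on this event
$$
\int_0^TJ\,dt\le N\lambda^{3-2\mu}+N(\ell_0/\ell)^{\tm(\mu-1)}\le\frac12 .
$$
Let $A'=A\cap\{X\le\ell\}$. If on $A'$ the continuous process $Y$ reaches $1$, then at the first such time $\tau$ we have $1=Y_\tau\le\frac12+Z_\tau$. Now $e^{2\lambda Z}$ is the stochastic exponential of $2\lambda M$, hence a non-negative supermartingale starting from $1$. The maximal inequality yields
\begin{equation}\label{eq:exit}
\bP\Big(A'\cap\Big\{\sup_{t\le T}\int_Q\varphi_n(v_t)\,dx\ge1\Big\}\Big)\le\bP\Big(\sup_{t\le T}e^{2\lambda Z_t}\ge e^\lambda\Big)\le e^{-\lambda}.
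\end{equation}
This holds for every $n$, with the same $N_0$. If $\|v_t\|_{L_\infty}>2$ for some $t$, then
$$
\int_Q\varphi_n(v_t)\,dx\ge\varphi_n(2)\,\big|\{|v_t|>2\}\big|\to\infty\qquad\text{as }n\to\infty .
$$
Fatou's lemma and \eqref{eq:exit} therefore give $\bP(A'\cap\{\sup_t\|v_t\|_{L_\infty}>2\})\le e^{-\lambda}$, which implies \eqref{eq:tail}.
\end{proof}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:growth} and \ref{as:ell} hold, and let $u$ solve \eqref{eq:main}. For all $\alpha>0$, $\mu\in((d+2)/2,\infty]$ and $\rho\in(0,T)$,
\begin{align*}
\E\sup_{0\le t\le T}\|u_t\|_{L_\infty}^\alpha&\le N\,\E\big(1+\|\xi\|_{L_\infty}^\alpha+\cV^\alpha\big),\\
\E\sup_{\rho\le t\le T}\|u_t\|_{L_\infty}^\alpha&\le N\big(\rho^{-\alpha/\tm}+\E\cV^\alpha\big),
\end{align*}
where $N$ depends only on $\alpha,\tm,T,c,K,d,\mu$ and $|Q|$.
\end{theorem}

\begin{proof}
The case $\mu=\infty$ follows from the case $\mu=d+2$ by H\"older's inequality, so let $\mu<\infty$. Put $S=\sup_t\|\psi_tu_t\|_{L_\infty}$. By Lemma \ref{lem:tail} with $A=\Omega$,
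\begin{equation}\label{eq:integrate}
\begin{aligned}
\E(S/2)^\alpha&=\int_0^\infty\alpha\ell^{\alpha-1}\bP(S>2\ell)\,d\ell\\
&\le(N_0\ell_0)^\alpha+\E X^\alpha+\int_0^\infty\alpha\ell^{\alpha-1}\exp(-\ell^{\tm/3})\,d\ell\le N\ell_0^\alpha+\E X^\alpha .
\end{aligned}
\end{equation}
The first weight in \eqref{eq:psi} gives the first estimate. The second weight gives the second, since then $\psi=1$ on $[\rho,T]$, $X=\cV$ and $\ell_0\le N\rho^{-1/\tm}$.
\end{proof}

\section{Stochastic Porous Medium Equations}\label{sec:pme}

In this section $\D Q$ is of class $C^2$. We split the Wiener processes into $\tilde\beta^i=\beta^i$, $i\le d$, and $w^k=\beta^{d+k}$, $k\ge1$, and consider
\begin{equation}\label{eq:pme}
du=\big[\Delta\Phi(u)+\mathcal L_tu+f\big]dt+\sigma_t\D_iu\,d\tilde\beta^i_t+(\nu^ku+g^k)\,dw^k_t,\qquad u_0=\xi,
\end{equation}
with zero Dirichlet condition, where $\mathcal L_tu=\frac12\sigma_t^2\Delta u+b^i_t\D_iu+c_tu$. Equation \eqref{eq:pme-intro} is a special case.

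\begin{assumption}\label{as:pme}
\leavevmode
\begin{enumerate}[(i)]
\item $\Phi\in C^1(\bR)$, $\Phi(0)=0$, and $\bar c|r|^{m-1}\le\Phi'(r)\le C(1+|r|^{m-1})$ for some $m>1$ and $\bar c,C>0$.
\item The coefficients are predictable, with $\sigma_t\in\bR$, $b^i_t\in C^2(\bar Q)$, $c_t\in C^1(\bar Q)$ and $\nu_t\in C^1(\bar Q;l_2)$. They and the indicated derivatives are bounded by $K$, and $b^i=0$ on $\D Q$.
\item $\xi\in L_2(\Omega,\mathcal F_0;H^{-1})$, $f\in L_2(\Omega_T,\mathcal P;L_2)$ and $g\in L_2(\Omega_T,\mathcal P;L_2(Q;l_2))$.
\end{enumerate}
\end{assumption}

\begin{remark}
In \cite{DG}, $f$ and $g^k$ may take values in $H^{-1}$. However, the right hand sides of the estimates there, which have $\alpha=2$ and $\mu\ge2$, are infinite unless (iii) holds. The convexity of $Q$ assumed in \cite{DG} is not needed.
\end{remark}

For $p\ge2$ we use the Gel'fand triple $L_p\subset H^{-1}\subset(L_p)^*$, whose pairing $\langle\cdot,\cdot\rangle$ extends the inner product of $H^{-1}$. For $y\in L_{p'}$ the element $\Delta y\in(L_p)^*$ is given by $\langle\Delta y,\phi\rangle=-\int_Qy\phi\,dx$. The terms of order zero and one in \eqref{eq:pme} lie in $H^{-1}$ when $u\in L_2$.

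\begin{definition}
A solution of \eqref{eq:pme} is a continuous, adapted, $H^{-1}$-valued process $u\in L_{m+1}(\Omega_T,\mathcal P;L_{m+1})$ for which the integrated form of \eqref{eq:pme} holds in $(L_{m+1})^*$, almost surely for all $t\le T$.
\end{definition}

\subsection{Well-posedness}
We recall two results of Krylov and Rozovskii \cite{KR}; see also \cite[Section 4.2]{PR} and, for the second, \cite{GK}. Let $\mathsf V\subset\mathsf H\subset\mathsf V^*$ be a Gel'fand triple with $\mathsf V$ separable and reflexive, and let $p\ge2$.

\smallskip
(KR1) Let $\mathcal A_t:\mathsf V\to\mathsf V^*$ and $\mathcal B_t:\mathsf V\to l_2(\mathsf H)$ be predictable, with $\mathcal A_t$ weakly continuous along lines. Suppose that for some $\delta,N>0$ and $\chi\in L_1(\Omega_T,\mathcal P)$, and all $y,z\in\mathsf V$,
\begin{gather*}
2\langle\mathcal Ay-\mathcal Az,y-z\rangle+\|\mathcal By-\mathcal Bz\|^2\le N\|y-z\|_{\mathsf H}^2,\\
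2\langle\mathcal Ay,y\rangle+\|\mathcal By\|^2+\delta\|y\|_{\mathsf V}^p\le N\|y\|_{\mathsf H}^2+\chi,\qquad\|\mathcal Ay\|_{\mathsf V^*}^{p'}\le N\|y\|_{\mathsf V}^p+\chi .
\end{gather*}
Then for each $y_0\in L_2(\Omega,\mathcal F_0;\mathsf H)$ the equation $dy=\mathcal Ay\,dt+\mathcal B^ky\,d\beta^k$ has a unique $\mathsf H$-continuous solution in $L_p(\Omega_T,\mathcal P;\mathsf V)$. It is the weak limit in this space of the Galerkin approximations.

\smallskip
(KR2) Let $\tau\le T$ be a stopping time, and let $dy=y^*dt+h^kd\beta^k$ in $\mathsf V^*$ on $[0,\tau]$, with $y^*,h$ predictable and $y_0$ an $\mathcal F_0$-measurable element of $\mathsf H$. Suppose that $\|y\|_{\mathsf V}^p+\|y^*\|_{\mathsf V^*}^{p'}+\|h\|_{l_2(\mathsf H)}^2$ is almost surely integrable on $(0,\tau)$. Then on $[0,\tau]$ the process $y$ is $\mathsf H$-continuous and
$$
d\|y\|_{\mathsf H}^2=\big(2\langle y^*,y\rangle+\|h\|_{l_2(\mathsf H)}^2\big)dt+2(y,h^k)_{\mathsf H}\,d\beta^k .
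$$

\begin{lemma}\label{lem:linear}
Under Assumption \ref{as:pme} there is a constant $N$ such that for all $y\in L_2$
$$
2\langle\mathcal Ly,y\rangle+\sigma^2\sum_i\|\D_iy\|_{H^{-1}}^2+\sum_k\|\nu^ky\|_{H^{-1}}^2\le N\|y\|_{H^{-1}}^2 .
$$
\end{lemma}

\begin{proof}
For $\zeta\in C_c^\infty(Q;\bR^d)$ we have $\|\D_i\zeta^i\|_{L_2}^2=\int_Q\D_i\zeta^j\D_j\zeta^i\,dx\le\sum_i\|\zeta^i\|_{H^1_0}^2$. By duality, $\sum_i\|\D_iy\|_{H^{-1}}^2\le\|y\|_{L_2}^2=-\langle\Delta y,y\rangle$, so the terms containing $\sigma$ have a non-positive sum. The maps $\zeta\mapsto c_t\zeta$ and $(\zeta^k)\mapsto\nu^k\zeta^k$ are bounded from $H^1_0$ and $l_2(H^1_0)$, respectively, to $H^1_0$. By duality again, $\|c_ty\|_{H^{-1}}^2+\sum_k\|\nu^ky\|_{H^{-1}}^2\le N\|y\|_{H^{-1}}^2$.

Finally, let $z=(-\Delta)^{-1}y\in H^2\cap H^1_0$. Since $z$ and $b$ vanish on $\D Q$,
\begin{align*}
(b^i\D_iy,y)_{H^{-1}}&=\int_Q\Delta z\,(z\D_ib^i+b^i\D_iz)\,dx\\
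&=\int_Q\Big[-\D_jz\,\D_j(z\D_ib^i)-\D_jb^i\,\D_iz\,\D_jz+\frac12\D_ib^i\,|\nabla z|^2\Big]dx .
\end{align*}
This is at most $N\|z\|_{H^1_0}^2=N\|y\|_{H^{-1}}^2$.
\end{proof}

By this lemma and Assumption \ref{as:pme}, the hypotheses of (KR1) hold with $\mathsf V=L_{m+1}$, $\mathsf H=H^{-1}$ and $p=m+1$. Hence \eqref{eq:pme} has a unique solution.

\subsection{Regularity}
We first check that Section \ref{sec:quasi} applies when the nonlinearity is Lipschitz continuous and non-degenerate.

\begin{lemma}\label{lem:approx}
Let Assumption \ref{as:pme} hold. Let $\bar\Phi\in C^1(\bR)$ satisfy $\bar\Phi(0)=0$ and $\varepsilon\le\bar\Phi'\le\varepsilon^{-1}$ for some $\varepsilon>0$, and let $\bar\xi\in L_2(\Omega,\mathcal F_0;L_2)$. Then \eqref{eq:pme}, with $(\bar\Phi,\bar\xi)$ in place of $(\Phi,\xi)$, has a solution $\bar u\in\mathbb L_2$ in the sense of Definition \ref{def:sol}, for the coefficients
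\begin{gather*}
a^{ij}=\big(\bar\Phi'(r)+\tfrac12\sigma^2\big)\delta_{ij},\qquad F^i=b^ir,\qquad F=(c_t-\D_ib^i)r+f,\\
g^{ik}=\sigma r\delta_{ik},\qquad G^k=I_{k>d}\,(\nu^{k-d}r+g^{k-d}).
\end{gather*}
These satisfy Assumption \ref{as:growth} with $V^1=|f|$, $V^2=|g|_{l_2}$ and a constant depending only on $K$ and $d$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:linear} and (KR1) with $\mathsf V=L_2$, $\mathsf H=H^{-1}$ and $p=2$, there is a solution $\bar u$ in this triple. It is the weak limit of the Galerkin approximations $y^j$ defined by $\Pi_j$. In It\^o's formula for $\|y^j\|_{L_2}^2$ the terms containing $\sigma$ have a non-positive sum, and $2(b^i\D_iy^j,y^j)_{L_2}=-\int_Q\D_ib^i|y^j|^2dx$. Therefore
\begin{align*}
\E\|y^j_t\|_{L_2}^2+2\varepsilon\,\E\int_0^t\|\nabla y^j\|_{L_2}^2ds
&\le\E\|\bar\xi\|_{L_2}^2\\
&\quad+N\E\int_0^t\big(\|y^j\|_{L_2}^2+\|f\|_{L_2}^2+\||g|_{l_2}\|_{L_2}^2\big)ds .
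\end{align*}
By Gronwall's lemma $(y^j)$ is bounded in $L_2(\Omega_T;H^1_0)$, so $\bar u$ belongs to this space. The equation then holds in the triple $H^1_0\subset L_2\subset H^{-1}$, and (KR2) gives $\bar u\in\mathbb L_2$. The assertions about the coefficients are immediate.
\end{proof}

\begin{theorem}\label{thm:pme}
Let Assumption \ref{as:pme} hold and let $u$ be the solution of \eqref{eq:pme}. Let $\alpha>0$, $\mu\in((d+2)/2,\infty]$ and $\cV=\|f\|_{L_\mu(Q_T)}+\||g|_{l_2}\|_{L_{2\mu}(Q_T)}$. Then
\begin{align*}
\E\|u\|_{L_\infty(Q_T)}^\alpha&\le N\,\E\big(1+\|\xi\|_{L_\infty}^\alpha+\cV^\alpha\big),\\
\E\|u\|_{L_\infty((\rho,T)\times Q)}^\alpha&\le N\big(\rho^{-\alpha/(m-1)}+\E\cV^\alpha\big),\qquad\rho\in(0,T),
\end{align*}
where $N$ depends only on $\alpha,m,T,\bar c,K,d,\mu$ and $|Q|$.
\end{theorem}

\begin{proof}
As before we may take $\mu<\infty$. Let $\tm=m-1$, fix one of the weights \eqref{eq:psi}, and let $X=\|\psi_0\xi\|_{L_\infty}+\cV$. We may assume that $X<\infty$ almost surely. Choose $\mathcal F_0$-measurable $\xi^n$, each bounded on $\Omega\times Q$, such that $\xi^n\to\xi$ in $L_2(\Omega;H^{-1})$ and $\|\psi_0\xi^n\|_{L_\infty}\le\|\psi_0\xi\|_{L_\infty}$. If $\psi_0=1$, take $\xi^n=\xi I_{\|\xi\|_{L_\infty}\le n}$. If $\psi_0=0$, the last condition is void and such a sequence exists by density.

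\emph{Step 1: Approximation.} For $R_n\ge2N_0$ to be chosen, let
$$
\Phi_n(r)=\frac rn+\int_0^r\Phi'\big((-R_n)\vee(s\wedge R_n)\big)\,ds,
$$
so that $\Phi_n'(r)\ge\bar c(|r|\wedge R_n)^{\tm}$. Let $u^n$ be given by Lemma \ref{lem:approx} for $(\Phi_n,\xi^n)$. We apply Lemma \ref{lem:tail} to $u^n$ twice, with $\bar c$ in place of $c$. Its constant $N_0$ depends on neither $n$ nor $R_n$.

First take the weight $1$ and $\ell=R_n/2$. Then \eqref{eq:ell} holds on $\Omega$, so the event $A_n=\{\sup_t\|u^n_t\|_{L_\infty}\le R_n\}$ satisfies
$$
\bP(A_n^c)\le\bP\big(\|\xi^n\|_{L_\infty}+\cV>R_n/2\big)+\exp\big(-(R_n/2)^{\tm/3}\big).
$$
We fix $R_n$ so that the right hand side is at most $1/n$. On $A_n$ we have $\Phi_n'(u^n)\ge\bar c|u^n|^{\tm}$, so there \eqref{eq:ell} holds for the weight $\psi$ and every $\ell$. The second application gives, for $\ell\ge N_0\ell_0$,
\begin{equation}\label{eq:tail-n}
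\bP\big(\|\psi u^n\|_{L_\infty(Q_T)}>2\ell\big)\le\frac1n+\bP(X>\ell)+\exp(-\ell^{\tm/3}).
\end{equation}

\emph{Step 2: Passage to the limit.} Let $\tau_n=T\wedge\inf\{t:\|u^n_t\|_{L_\infty}>R_n\}$. This is a stopping time, because $u^n$ is continuous in $L_2$ and $\{\|\cdot\|_{L_\infty}>R_n\}$ is open in $L_2$. For $t<\tau_n$ the function $u^n$ is bounded and $\Phi_n(u^n)=\Phi(u^n)+u^n/n$. As $\Phi$ is non-decreasing, for almost all such $t$
$$
\langle\Delta\Phi_n(u^n)-\Delta\Phi(u),u^n-u\rangle\le-\frac1n(u^n,u^n-u)_{L_2}\le\frac1{4n}\|u\|_{L_2}^2 .
$$
We apply (KR2) to $u^n-u$ on $[0,\tau_n]$, with $\mathsf V=L_{m+1}$ and $\mathsf H=H^{-1}$. Lemma \ref{lem:linear}, localization and Gronwall's lemma give
$$
\sup_{t\le T}\E\|u^n_{t\wedge\tau_n}-u_{t\wedge\tau_n}\|_{H^{-1}}^2\le N\E\|\xi^n-\xi\|_{H^{-1}}^2+\frac Nn\E\|u\|_{L_2(Q_T)}^2\longrightarrow0 .
$$
Since $\tau_n=T$ on $A_n$, it follows that $u^n\to u$ in probability in $L_2(0,T;H^{-1})$. In this space the set $\{y:\|\psi y\|_{L_\infty(Q_T)}\le2\ell\}$ is closed, by weak-$*$ compactness of balls in $L_\infty(Q_T)$. Hence \eqref{eq:tail-n} and the portmanteau theorem yield
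$$
\bP\big(\|\psi u\|_{L_\infty(Q_T)}>2\ell\big)\le\bP(X>\ell)+\exp(-\ell^{\tm/3}),\qquad\ell\ge N_0\ell_0 .
$$
Integrating as in \eqref{eq:integrate} gives both estimates.
\end{proof}

\begin{remark}
For a bound that is independent of $\xi$, the power of $\rho$ is optimal. The deterministic porous medium equation has the solutions $(t+s)^{-1/(m-1)}U(x)$, $s>0$, where $U$ is the positive solution of $\Delta U^m+U/(m-1)=0$ with zero boundary values in a smooth domain (see \cite{AP}). It suffices to let $s\to0$.
\end{remark}

\appendix
\section{}

\begin{lemma}\label{lem:chain}
Let Assumption \ref{as:growth} hold, fix $(\omega,t)$, and let $u\in H^1_0$.
\begin{enumerate}[(i)]
\item In the sense of distributions, $\D_i(g^i(u))=\D_rg^i(u)\D_iu+(\D_ig^i)(u)$.
\item If $\eta\in C^1(\bR)$, $\eta(0)=0$, and $\eta'$ is non-negative and bounded, then
$$
\Big|\int_QF^i(u)\D_i(\eta(u))\,dx\Big|\le\int_Q(V^1+K|u|)\,|\eta(u)|\,dx .
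$$
\end{enumerate}
\end{lemma}

\begin{proof}
By the growth conditions and dominated convergence, the functions $g^i(u)$, $\D_rg^i(u)\D_iu$, $(\D_ig^i)(u)$, $F^i(u)$, $\eta(u)$ and $\D_i(\eta(u))$ depend continuously, in the $L_2$-norm, on $u\in H^1_0$. We may therefore assume that $u\in C_c^\infty(Q)$. Then (i) is the classical chain rule. For (ii), the vector field $x\mapsto\int_0^{u(x)}F^i(x,r)\eta'(r)\,dr$ is of class $C^1$ with compact support in $Q$. Its divergence integrates to zero, that is,
$$
\int_QF^i(u)\D_i(\eta(u))\,dx=-\int_Q\int_0^{u(x)}\D_iF^i(x,r)\eta'(r)\,dr\,dx .
$$
The inner integral is at most $(V^1+K|u|)|\eta(u)|$ in absolute value.
\end{proof}

\end{document}
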